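\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Quantization of Character Varieties of the Torus]
{A Short Proof of the Quantization Theorem for Character Varieties of the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex reductive algebraic group with maximal torus $\T$ and Weyl group $W$. We give a short proof, uniform in $G$, of Sikora's theorem that the $W$-invariant part of the quantum Weyl algebra is a deformation-quantization of the identity component of the $G$-character variety of the torus. The deformation is in the direction of the Goldman bracket for every $G$, including the exceptional groups. The main step is to extend $W$-invariant functions on $\T\times\T$ to conjugation-invariant functions on $G\times G$. We obtain the extensions as traces on a finite resolution of a module of eigenvectors.
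\end{abstract}

\maketitle

\section{Statements of theorems}

\subsection{Quantum Weyl algebras}
Let $G$ be a complex reductive algebraic group, $\T$ a maximal torus of $G$, and $\g,\h$ their Lie algebras. Let $W=N_G(\T)/Z_G(\T)$ be the Weyl group and $\Lambda\subset\h^*$ the lattice of characters of $\T$. We write $t^\alpha$ for the value of $\alpha\in\Lambda$ at $t\in\T$.

Fix a non-degenerate $G$-invariant symmetric bilinear form $B$ on $\g$. It induces a non-degenerate $W$-invariant form $(\cdot,\cdot)$ on $\h^*$, and we assume that $(\Lambda,\Lambda)\subset\frac1D\Z$ for some integer $D>0$. For example, $B$ may be the trace form of a faithful representation or, for simple $\g$, any non-zero rational multiple of the Killing form.

Put $R=\C[q^{\pm1/D}]$. The \emph{quantum Weyl algebra} $\A_G$ is the $R$-algebra of operators on functions $f:\Lambda\to R$ generated by
$$E_\alpha f(\gamma)=f(\gamma+\alpha),\qquad Q_\alpha f(\gamma)=q^{(\alpha,\gamma)}f(\gamma),\qquad \alpha\in\Lambda.$$
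The action of $W$ on functions induces an action on $\A_G$, with $w\cdot E_\alpha=E_{w\alpha}$ and $w\cdot Q_\alpha=Q_{w\alpha}$. Sikora introduced this algebra in \cite{S1} to study recursions between the quantum invariants of a knot.

\subsection{$\A_G^W$ as a quantization of the character variety}
The $G$-character variety of the torus is the algebraic set $X_G(\Z^2)=\Hom(\Z^2,G)/\!/G$, with its reduced structure. Let $X_G^0(\Z^2)$ be the connected component of the trivial character.

\begin{theorem}\label{main} (Proof in Sec.~\ref{s_proof}) For every complex reductive group $G$,\\
(1) $\A_G^W$ is a deformation-quantization of $\C[X_G^0(\Z^2)]$;\\
(2) this deformation-quantization is in the direction of the Goldman bracket defined by $B$.
\end{theorem}

The terms are recalled in Sections \ref{s_def} and \ref{s_Goldman}. Theorem \ref{main} is the main result of \cite{S1}, where part (2) is proved for the classical groups by separate computations and is conjectured for the exceptional ones.

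One point of the formulation needs care. In \cite{S1} the algebra is denoted by $\A_\g$ and $\Lambda$ is called the weight lattice of $\g$, while the proof treats it as the character lattice of $\T$. The two lattices agree for simply connected semisimple $G$. In general the character lattice is the correct one: with the weight lattice, (1) fails for $PSL(3,\C)$, cf.\ Example \ref{pgl3}.

\subsection{Invariant functions of two commuting elements}
The difficulty of Theorem \ref{main} lies in the following statement, in which $W$ acts on $\T^2=\Hom(\Z^2,\T)$ diagonally.

\begin{theorem}\label{restr} (Proof in Sec.~\ref{ss_torus})
Restriction to $\T^2$ is an isomorphism
$$\C[X_G^0(\Z^2)]\longrightarrow\C[\T^2]^W.$$
\end{theorem}

The argument given in \cite{S1} follows Thaddeus, \cite{Th}, and relies on Richardson's irreducibility theorem, \cite{Ri}. It shows that $\T^2/W\to X_G^0(\Z^2)$ is bijective, which is weaker than Theorem \ref{restr}. Sikora later proved the isomorphism for the classical groups, type by type, from explicit generators of the invariants, and asked about the spin and exceptional groups, \cite[Thm.~2.1, Problem 2.3]{S2}. The Lie algebra analogue, surjectivity of $\C[\g^2]^G\to\C[\h^2]^W$, is due to Joseph, \cite{Jo}. His proof uses the refinements of the Parthasarathy--Ranga Rao--Varadarajan conjecture established by Kumar, cf.\ \cite{Te}.\footnote{A short argument for the Lie algebra statement is proposed in \cite{Ka}. It assumes that restriction is injective on the algebra of polarizations (Lemma 6.1 there). This fails for $sl(2)$, where $\tr X^2,\tr XY,\tr Y^2$ are algebraically independent but their restrictions to $\h^2$ are not.} For all connected $G$, Li, Nadler and Yun derive Theorem \ref{restr} from Langlands duality for affine Hecke categories, \cite{LNY}; see also \cite{SY}. They obtain in addition the reducedness of the character scheme, which we neither need nor prove.

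Our proof uses only the textbook facts listed in Sec.~\ref{ss_intro}, and its idea is as follows. The algebra $\C[\T^2]^W$ is spanned by the functions $\sum_{w}(ws)^\alpha(wt)^\beta$. Each of them is, up to a constant factor, the trace of an operator on a sum of eigenspaces of $s$ in a representation of $G$. The projections onto these eigenspaces have poles where eigenvalues collide. However, the eigenspaces are the generic fibers of a finitely generated $\C[G]$-module. Since $G$ is smooth, that module has a finite projective resolution, and traces on projective modules have no poles.

The ingredients have a history. Traces on projective modules go back to Hattori and Stallings, \cite{Ha,Sta}, and equivariant resolutions are treated in general in \cite{Tho}. Lemma \ref{trace} is an elementary case of the principle that an equivariant sheaf has a character, which is a function of a point and an element of its stabilizer, cf.\ \cite{BN}. The module in Proposition \ref{extend} is modeled on direct images of line bundles under the Grothendieck--Springer map. We do not know of an earlier use of these ideas to prove Theorem \ref{restr}. The remaining steps are close to \cite{S1,S2,Th}, as indicated where they occur.

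\section{Quantum Weyl algebras}

The definition of the operators gives
\begin{equation}\label{product}
(Q_\beta E_\alpha)(Q_\delta E_\gamma)=q^{(\alpha,\delta)}\,Q_{\beta+\delta}E_{\alpha+\gamma}.
\end{equation}

\begin{lemma}\label{basis} (cf.\ \cite[Sec.~2]{S1})
The operators $Q_\beta E_\alpha$, for $\alpha,\beta\in\Lambda$, form an $R$-basis of $\A_G$.
\end{lemma}

\begin{proof}
They span $\A_G$ by (\ref{product}). Suppose that $\sum c_{\alpha,\beta}Q_\beta E_\alpha=0$. Applying this operator to the indicator function of the point $\gamma+\alpha$ and evaluating at $\gamma$, we get $\sum_\beta c_{\alpha,\beta}\,q^{(\beta,\gamma)}=0$ for all $\alpha$ and $\gamma$. The characters $\gamma\mapsto q^{(\beta,\gamma)}$ of $\Lambda$ are distinct, hence linearly independent over the fraction field of $R$. Therefore all $c_{\alpha,\beta}$ vanish.
\end{proof}

\section{Character varieties}

\subsection{Introduction}\label{ss_intro}
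We identify $\Hom(\Z^2,G)$ with the set of commuting pairs in $G^2$. Until the proof of Theorem \ref{restr}, we assume that $G$ is connected. Besides the basic theory of Borel subgroups and of representations of $G$, \cite{Bo}, we use four classical facts.

\begin{enumerate}
\item[(a)] The conjugates of $\T$ are dense in $G$, and restriction $\C[G]^G\to\C[\T]^W$ is an isomorphism, \cite[Sec.~3.4]{St2}.
\item[(b)] A finitely generated module over the coordinate ring of a smooth affine variety has finite projective dimension, \cite[Ch.~19]{Ei}.
\item[(c)] The quotient map of an affine variety by a finite group is finite, and it is \'etale at the points with trivial stabilizer.
\item[(d)] In a simply connected semisimple group, and hence in its product with a torus, the centralizer of a semisimple element is connected, \cite[Thm.~8.1]{St1}.
\end{enumerate}

\subsection{Traces on equivariant modules}
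Let $G$ act on $\cO=\C[G]$ by conjugation. An \emph{equivariant module} is a finitely generated $\cO$-module $M$ with a rational $G$-action such that $g(fm)=(gf)(gm)$. Its endomorphisms are understood to be $\cO$-linear and to commute with $G$. The fiber of $M$ at $x\in G$ is $M(x)=M/\mathfrak m_xM$, where $\mathfrak m_x$ is the maximal ideal of $x$. Every $y\in G$ commuting with $x$ acts on $M(x)$.

For example, let $V$ be a finite dimensional representation of $G$. Then $\cO\otimes V$ is an equivariant module with all fibers equal to $V$. Its endomorphisms are the regular maps $\psi:G\to\End(V)$ satisfying $\psi(gxg^{-1})=g\psi(x)g^{-1}$. Each of them defines an invariant function
$$F_\psi\in\C[G^2]^G,\qquad F_\psi(x,y)=\tr\big(y\,\psi(x)\mid V\big).$$

\begin{lemma}\label{trace}
For every endomorphism $\phi$ of an equivariant module $M$, there are a function $F\in\C[G^2]^G$ and a non-empty, open, conjugation-invariant set $U\subset G$ such that
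$$F(x,y)=\tr\big(y\,\phi\mid M(x)\big)\qquad\text{whenever }x\in U\text{ and }xy=yx.$$
\end{lemma}

\begin{proof}
We use induction on the projective dimension of $M$, which is finite by (b). Choose a finite dimensional $G$-submodule $V\subset M$ generating $M$, and let $p:\cO\otimes V\to M$ be the resulting epimorphism.

Suppose that $M$ is projective. Then $\Hom_\cO(M,\cO\otimes V)\to\Hom_\cO(M,M)$ is an epimorphism of rational $G$-modules. By complete reducibility it is onto on invariants, so $p$ has an equivariant $\cO$-linear section $\sigma$. Since $\tr(y\sigma\phi p\mid V)=\tr(y\phi\mid M(x))$, we can take $F=F_{\sigma\phi p}$ and $U=G$.

Otherwise, use complete reducibility to lift $\phi|_V:V\to M$ to a $G$-map $V\to\cO\otimes V$. It extends to an endomorphism $\psi$ of $\cO\otimes V$ with $p\psi=\phi p$. The kernel $K$ of $p$ is a $\psi$-stable equivariant module of smaller projective dimension than $M$. Let $F'$ and $U'$ be the function and the set obtained by induction for $\psi|_K$. The points of $U'$ at which $M$ is locally free form an open, conjugation-invariant set $U$, which is non-empty because $\cO$ is a domain. For $x\in U$ the sequence
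$$0\to K(x)\to V\to M(x)\to0$$
is exact. Since the trace is additive, $F=F_\psi-F'$ has the required property.
\end{proof}

\subsection{Character varieties of the torus}\label{ss_torus}

\begin{proposition}\label{extend}
Restriction $\C[G^2]^G\to\C[\T^2]^W$ is onto.
\end{proposition}

\begin{proof}
It suffices to extend the functions $\sum_{w\in W}(ws)^\alpha(wt)^\beta$ of $(s,t)\in\T^2$, for $\alpha,\beta\in\Lambda$. Choose a finite dimensional representation $V$ of $G$ in which $\beta$ is a weight, say of multiplicity $d>0$. Identify $\C[\T]^W$ with $\cO^G$ by (a), and put
$$\tilde M=\big(\cO\otimes_{\C[\T]^W}\C[\T]\big)\otimes V,$$
with $G$ acting on $\cO$ and $V$, and trivially on $\C[\T]$. By (c), this is an equivariant module. Let $z^\alpha$ and $z^\beta$ be its endomorphisms of multiplication by $\alpha,\beta\in\C[\T]$, and let $\mathbf x$ be the endomorphism given by the representation $G\to\End(V)$ itself. These three endomorphisms commute. Hence $z^\alpha$ induces an endomorphism $\phi$ of
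$$M=\tilde M/(\mathbf x-z^\beta)\tilde M.$$
Let $F$ and $U$ be given by Lemma \ref{trace}.

By (a), $U$ meets $\T$. Therefore a generic $s\in\T$ lies in $U$, has trivial stabilizer in $W$, and gives distinct values to distinct weights of $V$. Fix such an $s$. By (c), the fiber of $\T\to\T/W$ through $s$ consists of the $|W|$ reduced points $ws$. Thus $\tilde M(s)=\bigoplus_{w\in W}V$. On the $w$-th summand $\mathbf x$ acts as $s$, while $z^\alpha$ and $z^\beta$ act as the scalars $(ws)^\alpha$ and $(ws)^\beta=s^{w^{-1}\beta}$. Since taking fibers commutes with cokernels,
$$M(s)=\bigoplus_{w\in W}V/\big(s-s^{w^{-1}\beta}\big)V\simeq\bigoplus_{w\in W}V_{w^{-1}\beta},$$
where $V_{w^{-1}\beta}$ is the weight space, of dimension $d$. On this space $\phi$ acts as $(ws)^\alpha$ and any $t\in\T$ acts as $(wt)^\beta$. Consequently,
$$F(s,t)=d\sum_{w\in W}(ws)^\alpha(wt)^\beta.$$
This holds on a dense subset of $\T^2$, hence on all of $\T^2$.
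\end{proof}

Let $Y$ be the connected component of the trivial representation in $\Hom(\Z^2,G)$. It contains $\T^2$. In the next proof, the passage to a covering group and the final contraction are as in \cite{Th} and \cite[Sec.~8]{S2}.

\begin{lemma}\label{closure}
The closure of every $G$-orbit in $Y$ meets $\T^2$.
\end{lemma}

\begin{proof}
Let $\tilde G\to G$ be a finite central covering by the product of a simply connected semisimple group and a torus. The commutator of lifts of a commuting pair lies in the finite kernel, is independent of the lifts, and depends continuously on the pair. Hence it is trivial on $Y$. It is therefore enough to prove the statement for every commuting pair $(x,y)$ when $G=\tilde G$.

Let $x=x_sx_u$ be the Jordan decomposition. The centralizer $L$ of $x_s$ contains $x_u$ and $y$, and it is connected by (d). So the Borel subgroups of $L$ containing $y$ form a non-empty projective variety. The Zariski closure of the group generated by $x_u$ is connected and unipotent, and it acts on that variety because it commutes with $y$. By Borel's fixed point theorem, some Borel subgroup of $L$ containing $y$ is normalized by $x_u$, and so contains $x_u$. It also contains $x_s$, which is central in $L$.

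Thus $x$ and $y$ lie in a connected solvable group and, after conjugation, in a Borel subgroup $\T\ltimes N$ of $G$. Let $\lambda:\C^*\to\T$ be a cocharacter which is positive on the roots of $N$. As $\epsilon\to0$, the conjugates of $(x,y)$ by $\lambda(\epsilon)$ converge to a point of $\T^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restr}]
The set $Y$ is connected, $G$-stable, open and closed, so $X_G^0(\Z^2)=Y/\!/G$. For connected $G$, restriction $\C[Y]^G\to\C[\T^2]^W$ is injective by Lemma \ref{closure} and onto by Proposition \ref{extend}.

If $G$ is disconnected, with identity component $G^\circ$, then $Y$ is the same for $G$ and $G^\circ$, and $G=G^\circ N_G(\T)$. The statement follows by taking $N_G(\T)$-invariants on both sides of the isomorphism for $G^\circ$.
\end{proof}

The following example is not needed for the proof. It shows that $X_G^0(\Z^2)$ is not determined by $\g$, contrary to a remark in \cite{S1}.

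\begin{example}\label{pgl3}
Since $W$ contains no pseudo-reflections of $\h\oplus\h$, the Chevalley--Shephard--Todd theorem shows that the singular points of $\T^2/W$ are exactly the non-free orbits. For $SL(3,\C)$, an element of $\T$ fixed by a $3$-cycle is scalar. Hence the singular locus is the image of $\{\diag(a,a,a^{-2}):a\in\C^*\}^2$, an irreducible surface. For $PSL(3,\C)$ and $\zeta=e^{2\pi i/3}$, the pair $(\diag(1,\zeta,\zeta^2),1)$ has stabilizer $\Z/3$, which fixes no non-zero tangent vector. This gives an isolated singular point, so the two varieties are not isomorphic.
\end{example}

\section{Deformation-quantizations}\label{s_def}

We follow the definition in \cite[Sec.~4]{S1}. Embed $R$ in $\C[[h]]$ by $q=e^h$, and let $\C_0=R/(q^{1/D}-1)$. Let $\cB$ be an $R$-algebra, free as an $R$-module, such that $\cB\otimes_R\C_0$ is commutative. Then $\frac1h(xy-yx)$ modulo $h$ defines a Poisson bracket on $\cB\otimes_R\C_0$. If $\cB\otimes_R\C_0$ is isomorphic to an algebra $A$, we call $\cB$ a \emph{deformation-quantization} of $A$, \emph{in the direction of} the bracket transported to $A$.

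The functions $e_{\alpha,\beta}(s,t)=s^\alpha t^\beta$ form a basis of $\C[\T^2]$. Consider the $W$-invariant bracket
\begin{equation}\label{bracket}
\{e_{\alpha,\beta},e_{\gamma,\delta}\}=\big((\alpha,\delta)-(\beta,\gamma)\big)\,e_{\alpha+\gamma,\beta+\delta}.
\end{equation}

\begin{proposition}\label{quant}
$\A_G^W$ is a deformation-quantization of $\C[\T^2]^W$ in the direction of (\ref{bracket}).
\end{proposition}

\begin{proof}
By Lemma \ref{basis} and (\ref{product}), the map $Q_\beta E_\alpha\mapsto e_{\alpha,\beta}$ is an algebra isomorphism $\A_G\otimes_R\C_0\to\C[\T^2]$. It carries the commutator bracket to (\ref{bracket}), because
$$q^{(\alpha,\delta)}-q^{(\beta,\gamma)}=h\big((\alpha,\delta)-(\beta,\gamma)\big)\mod h^2.$$
The group $W$ permutes the two bases in the same way. Hence the orbit sums form an $R$-basis of $\A_G^W$, and they are mapped to a basis of $\C[\T^2]^W$.
\end{proof}

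\section{Goldman bracket}\label{s_Goldman}

Goldman's form $\omega$ at a representation $\rho$ is the cup product on $H^1(\Z^2,Ad_\rho\,\g)$, with coefficients paired by $B$, evaluated on the fundamental class of the torus, \cite{Go1}. Here a path $\rho_\epsilon$ of representations through $\rho$ gives the cocycle $\dot\rho\rho^{-1}$. We orient the torus so that $\xi\cup\eta$ evaluates to $1$, where $\xi,\eta\in H^1(\Z^2,\C)$ are dual to the standard generators. As in \cite{S1}, the Goldman bracket is $\{f,g\}=-V_f(g)$, where $\omega(V_f,\cdot)=df$. The computation of $\omega$ below is that of \cite[Sec.~6]{S2}.

\begin{proposition}\label{Goldman}
Goldman's form is defined and symplectic on a dense open subset of $X_G^0(\Z^2)$. Under the isomorphism of Theorem \ref{restr}, its bracket is the restriction of (\ref{bracket}) to $\C[\T^2]^W$.
\end{proposition}

\begin{proof}
Let $\rho=(s,t)\in\T^2$ have trivial stabilizer in $W$. No root is trivial on both $s$ and $t$, since otherwise its reflection would fix $\rho$. So $\Z^2$ acts on each root space by a non-trivial character, and such a character has zero cohomology. Therefore
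$$H^1(\Z^2,Ad_\rho\,\g)=H^1(\Z^2,\h)=\h\,\xi\oplus\h\,\eta.$$
By Theorem \ref{restr} and (c), $X_G^0(\Z^2)$ is smooth at $[\rho]$, with tangent space $\h\oplus\h$. The vector $(u,v)$ is the velocity of the path $(se^{\epsilon u},te^{\epsilon v})$, whose cocycle is $u\xi+v\eta$. Thus the tangent space is identified with $H^1(\Z^2,Ad_\rho\,\g)$, and
$$\omega\big((u,v),(u',v')\big)=B(u,v')-B(v,u').$$
So $\omega$ pulls back to a translation-invariant symplectic form on $\T^2$. Identifying $\h^*$ with $\h$ by $B$, we find that the Hamiltonian vector field of $e_{\alpha,\beta}$ is $e_{\alpha,\beta}\cdot(\beta,-\alpha)$. Applying its negative to $e_{\gamma,\delta}$ gives (\ref{bracket}).
\end{proof}

For the classical groups, \cite{S1} describes the Goldman bracket by the formulas of \cite{Go2} for the functions $\tau_{a,b}(x,y)=\tr(x^ay^b)$, with the trace taken in the defining representation. That description gives the same bracket.

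\begin{corollary}\label{classical}
Let $B(X,Y)=\tr XY$ for $GL(n,\C)$ and $SL(n,\C)$, and let $B(X,Y)=\frac12\tr XY$ for $SO(n,\C)$ and $Sp(2n,\C)$. Then (\ref{bracket}) is the only Poisson bracket on $\C[X_G^0(\Z^2)]$ such that
$$\{\tau_{a,b},\tau_{c,d}\}=(ad-bc)\cdot
\begin{cases}
\tau_{a+c,b+d}&\text{for }GL(n,\C),\\
\tau_{a+c,b+d}-\frac1n\tau_{a,b}\tau_{c,d}&\text{for }SL(n,\C),\\
\tau_{a+c,b+d}-\tau_{a-c,b-d}&\text{for }SO(n,\C),\ Sp(2n,\C).
\end{cases}$$
\end{corollary}

\begin{proof}
On $\T^2$ we have $\tau_{a,b}=\sum_\nu e_{a\nu,b\nu}$, summed over the weights of the defining representation. By (\ref{bracket}),
$$\{\tau_{a,b},\tau_{c,d}\}=(ad-bc)\sum_{\nu,\nu'}(\nu,\nu')\,e_{a\nu+c\nu',\,b\nu+d\nu'}.$$
In the first two cases the weights are $\nu_1,\dots,\nu_n$, with $(\nu_i,\nu_j)=\delta_{ij}$ and $\delta_{ij}-\frac1n$, respectively. In the third case the non-zero weights are $\pm\nu_i$, with $(\nu_i,\nu_j)=\delta_{ij}$. The formulas follow.

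The weights $\nu$ generate $\Lambda$, and by Newton's identities the eigenvalues $s^\nu,t^\nu$ are algebraic over the algebra generated by the $\tau_{a,b}$. Hence so is the domain $\C[\T^2]^W$. In characteristic zero, a derivation of such an extension is determined by its values on the subalgebra. Applying this in each argument of the bracket gives uniqueness.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s_proof}

Proposition \ref{quant} and Theorem \ref{restr} give algebra isomorphisms
$$\A_G^W\otimes_R\C_0\simeq\C[\T^2]^W\simeq\C[X_G^0(\Z^2)],$$
which proves (1). The commutator bracket on the left corresponds to (\ref{bracket}) by Proposition \ref{quant}, and so does the Goldman bracket on the right by Proposition \ref{Goldman}. This proves (2). \qed

\end{document}
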